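\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hb}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\mn}{\mathsf n}
\newcommand{\mb}{\bar{\mathsf n}}
\newcommand{\ma}{\mathsf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\mathop{}\!\mathrm d}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\e}{e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Additive twists of Maa{\ss} form $L$-series via closed horocycles}
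\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drappeau and Nordentoft proved that the central values of the additive twists of a Maa{\ss} form $L$-series form a quantum modular form. For cusp forms on the modular group they deduced a normal limit law, on average over the denominator. We give short proofs of both results. The limit law is obtained directly, for every cofinite group with cusps, from one integration by parts along a closed horocycle. The only dynamical inputs are the ergodicity of the horocycle flow and the equidistribution of closed horocycles. No continued fractions, transfer operators, Kloosterman sums or hypergeometric identities are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Central values}

Let $\Gamma\subset\SL(2,\R)$ be a discrete cofinite group with a cusp of width $1$ at $\infty$. Let $\phi$ be a Maa{\ss} form for $\Gamma$ of weight $k\in\Z_{\geq0}$, character $\chi$ and eigenvalue $s_\phi(1-s_\phi)$, with Fourier coefficients $a(n)$. As in \cite{DN}, we assume that $\phi$ is square-integrable or that $\Re s_\phi=1/2$; the definitions are in Section~\ref{sec:maass}. For a cusp $x\neq\infty$, the series
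\[
L(\phi,x,s):=\sum_{n\geq1}a(n)\e(nx)\,n^{1/2-s}
\]
continues meromorphically to $\CC$ and is regular at $1/2$ (Proposition~\ref{prop:L}). We study
\[
L_\phi(x):=L(\phi,x,1/2).
\]

For holomorphic cusp forms of weight $2$ these numbers are modular symbols, whose normal distribution was conjectured by Mazur and Rubin \cite{MR}. With an average over denominators, the conjecture was proved by Petridis and Risager \cite{PR} and extended to higher weights by Nordentoft \cite{N1}. Proofs by transfer operators were given in \cite{LS,BD}. Drappeau and Nordentoft \cite{DN} treated Maa{\ss} cusp forms for $\SL(2,\Z)$, and Bettin, Drappeau and Lee \cite{BDL1,BDL2} have recently treated general $\Gamma$. Kim and Lee \cite{KL} have removed the average over denominators in the case of modular symbols.

Our purpose is to give simple proofs of the three main theorems of \cite{DN}, which are Theorems~1.3, 1.4 and~1.5 there.

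\subsection{Statement of results: regularity and growth}

Let $\gamma=\begin{psmallmatrix}*&*\\c&d\end{psmallmatrix}\in\Gamma$ and $x_0=\gamma^{-1}\infty$. For cusps $x\notin\{\infty,x_0\}$, put
\[
h_\gamma(x):=L_\phi(\gamma x)-\chi(\gamma)\sgn(cx+d)^kL_\phi(x).
\]
We have $h_{-\gamma}=h_\gamma$, and $h_\gamma=0$ if $c=0$, so we suppose that $c>0$. Set
\[
\theta:=0\quad\text{if $\phi$ is cuspidal},\qquad \theta:=1/2\quad\text{otherwise}.
\]

\begin{thm}[Regularity]\label{thm:reg}
The map $h_\gamma$ extends continuously to $\R\smallsetminus\{x_0\}$. If $0<\alpha<1-\theta$ and $|x-x_0|,|x'-x_0|\geq\eps>0$, then
\[
h_\gamma(x)-h_\gamma(x')\ll_{\alpha,\eps}|x-x'|^\alpha+|x-x'|.
\]
\end{thm}

\begin{thm}[Growth]\label{thm:growth}
There are constants $A_\pm,B_\pm$, depending only on $\phi$ and equal to $0$ if $\phi$ is cuspidal, such that for $\pm(x-x_0)>0$,
\[
h_\gamma(x)=\chi(\gamma)\big(A_\pm|x-x_0|^{s_\phi}+B_\pm|x-x_0|^{1-s_\phi}\big)+L_\phi(\gamma\infty)+O\big(|x-x_0|^{-1}\big).
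\]
\end{thm}

Here and below, \emph{$y^{1-s_\phi}$ is to be read as $y^{1/2}\log y$ when $s_\phi=1/2$}. These statements contain \cite[Theorems~1.3 and~1.4]{DN}, and they are uniform in $\gamma$. Earlier special cases are in \cite{Be,BD,N2}, and uniformity along powers of a parabolic element is studied in \cite{BDL1}.

\subsection{Normal distribution}

Fix a cusp $\mathfrak b$ and let
\[
\Omega_Q:=\{r\in\Gamma\mathfrak b\cap[0,1):\ \den(r)\leq Q\},
\]
with the denominator $\den(r)$ defined in Section~\ref{sec:maass}. For $\Gamma=\SL(2,\Z)$ this is the set of reduced fractions $a/q\in[0,1)$ with $q\leq Q$, and $\den(a/q)=q$.

\begin{thm}[Normal distribution]\label{thm:clt}
Let $\phi$ be a Maa{\ss} cusp form for $\Gamma$. The limit
\begin{equation}\label{eq:var}
C_\phi=\lim_{N\to\infty}\frac1{\log N}\sum_{1\leq n\leq N}|a(n)|^2
\end{equation}
exists, and it is positive unless $a(n)=0$ for all $n\geq1$. As $Q\to\infty$, the multisets
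\[
\Big\{\frac{L_\phi(r)}{\sqrt{\log\den(r)}}:\ r\in\Omega_Q,\ \den(r)>1\Big\}
\]
converge in distribution to the centered complex normal law whose real and imaginary parts are independent, each of variance $C_\phi$.
\end{thm}

The case $\Gamma=\SL(2,\Z)$ is \cite[Theorem~1.5]{DN}. The general case was posed as \cite[Conjecture~1.6]{DN}, and is proved in \cite{BDL1} for characters of finite order.

\subsection{Context and overview}

The argument of \cite{DN} has four stages. Regularity and growth are proved for Eichler integrals. They are transferred to $L_\phi$ by inverting a linear system, whose determinant is computed through hypergeometric identities. The limit law is then taken from \cite{BD}, which rests on the Dolgopyat-type bounds of Baladi and Vall\'ee \cite{BV} for transfer operators of the Gauss map. Finally, the variance is found using the functional equation, Vorono\"{\i} summation and Weil's bound. The papers \cite{BDL1,BDL2} also go through quantum modularity and transfer operators, with the Bowen--Series map in place of the Gauss map.

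In Section~\ref{sec:background} we convolve $\phi$ along the horocycle flow, so that its Whittaker function becomes a bump function supported on positive frequencies. The resulting function $\Phi$ is still automorphic, and its integral over a vertical line is $L_\phi$ itself. Prescribing the Whittaker function in this way is a familiar use of the Kirillov model; see Motohashi \cite{Mot}, Venkatesh \cite{Ve} and Blomer--Harcos \cite{BH}. Here it requires only Fourier inversion.

In Section~\ref{sec:qm} we read Theorems~\ref{thm:reg} and~\ref{thm:growth} off one exact formula for $h_\gamma$. It comes from comparing the half-circle joining $x$ to $x_0$ with the vertical lines at its ends, an idea which we take from \cite[Sections~3 and~4]{DN}.

Section~\ref{sec:clt} proves Theorem~\ref{thm:clt} and does not use Section~\ref{sec:qm}. On $\Omega_Q$, the function $L_\phi$ is within $O(1)$ of a smoothed sum of length $Q^2$; an approximation of this kind is noted in the introduction of \cite{BDL1}. Integration by parts shows that the law of this sum on $[0,1]$ approximately satisfies the heat equation, with the logarithm of the length as time. One equidistribution lemma both controls the error and carries the result from $[0,1]$ to $\Omega_Q$.

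The limit law on $[0,1]$ is a variant of the central limit theorem for the geodesic flow (see Le Jan \cite{LJ}), which we do not use. Proving normality through a differential equation for the characteristic function is the Stein--Tikhomirov method \cite{Ti}, and our lemma is in the spirit of Eagleson's theorem \cite{Ea}. The description of Farey fractions by a closed horocycle is that of Marklof \cite{Ma} and Athreya--Cheung \cite{AC}. Kim and Lee \cite{KL} also compare rational with real points, by a coupling for continued fractions.

Our proof of Theorem~\ref{thm:clt} gives no rate of convergence. In particular, it does not recover the power savings in the moment estimates of \cite[Section~7]{DN}, or their application to wide moments.

\subsection{Notation}

We write $\e(x)=\exp(2\pi ix)$, $G=\SL(2,\R)$, and
\[
\mn_x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\mb_x=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad
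\ma_y=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\quad
\omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
For $g=\begin{psmallmatrix}*&*\\c&d\end{psmallmatrix}\in G$, let $Y(g)=\Im(gi)$ and $j_g(z)=(cz+d)/|cz+d|$. For a function $F$ on $G$, put
\[
F(x,y):=F(\mn_x\ma_y),\qquad XF(g):=\partial_uF(g\mn_u)|_{u=0}.
\]
Since $\mn_x\ma_y\mn_u=\mn_{x+yu}\ma_y$, we have $XF(x,y)=y\partial_xF(x,y)$. Implied constants may depend on $\Gamma$ and $\phi$.

\section{Background}\label{sec:background}

\subsection{Maa{\ss} forms}\label{sec:maass}

Standard references are \cite{Iw} and \cite[Section~4]{DFI}. We adjoin $-1$ to $\Gamma$ if necessary. Each cusp $r$, with stabilizer $\Gamma_r$, has a scaling matrix $\sigma_r\in G$ such that $\sigma_r\infty=r$ and $\sigma_r^{-1}\Gamma_r\sigma_r=\{\pm\mn_m:m\in\Z\}$. It is unique up to right multiplication by some $\pm\mn_x$. We take $\sigma_\infty=1$. For $r\neq\infty$ we take the lower left entry of $\sigma_r$ to be positive, and call it $\den(r)$. The character $\chi$ is unitary, is trivial on unipotent elements, and satisfies $\chi(-1)=(-1)^k$.

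A Maa{\ss} form is a smooth function $\phi$ on the upper half-plane $\Hb$ such that, for all $\gamma\in\Gamma$ and $z=x+iy$,
\[
\phi(\gamma z)=\chi(\gamma)j_\gamma(z)^k\phi(z),\qquad
\big(y^2(\partial_x^2+\partial_y^2)-iky\partial_x+s_\phi(1-s_\phi)\big)\phi=0,
\]
and $\phi(\sigma_rz)=o(e^{2\pi y})$ as $y\to\infty$ for every cusp $r$. We normalize $\Re s_\phi\geq1/2$. There are Fourier expansions
\begin{multline}\label{eq:fourier}
j_{\sigma_r}(z)^{-k}\phi(\sigma_rz)=A_ry^{s_\phi}+B_ry^{1-s_\phi}\\
+\sum_{n\neq0}a_r(n)\e(nx)W_{\sgn(n)k/2,\,s_\phi-1/2}(4\pi|n|y),
\end{multline}
where the Whittaker function satisfies $W_{\nu,\nu'}(t)\sim t^\nu e^{-t/2}$ as $t\to\infty$. We put $a(n)=a_\infty(n)$. The form is cuspidal if all $A_r$ and $B_r$ vanish.

A square-integrable form with $\Re s_\phi\geq1$ is either constant or obtained from a holomorphic cusp form by raising operators (see \cite[Corollary~4.4]{DFI}). Our theorems are trivial for constants. We may therefore assume that $\phi$ is cuspidal, or else that $1/2\leq\Re s_\phi<1$. Moreover, $A_r=0$ whenever $\Re s_\phi>1/2$, by square-integrability.

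Let $\cP=\{0\}$ if $\phi$ is cuspidal, and otherwise let $\cP$ be the span of $y^{s_\phi}$ and $y^{1-s_\phi}$. This space is stable under dilations, and its elements are $O(y^\delta+y)$ for some fixed $\delta\in(0,1/4)$. We use two classes of functions on $G$.
\begin{itemize}
\item A continuous function $F$ is in $\cC$ if $F(\mn_xg)=F(g)$, each map $y\mapsto F(\ma_yg)$ is in $\cP$, and $F(g)\ll Y(g)^\delta+Y(g)$.
\item A smooth function $F$ is in $\cD$ if $DF(g)\ll_{D,\beta}Y(g)^{-\beta}$ on all of $G$, for every left-invariant differential operator $D$ and every $\beta>\theta$.
\end{itemize}
Lift $\phi$ to $G$ by $\phi(g):=j_g(i)^{-k}\phi(gi)$, so that $\phi(\gamma g)=\chi(\gamma)\phi(g)$ and $\phi(x,y)=\phi(x+iy)$. Separating the constant term in \eqref{eq:fourier}, write
\[
\phi(\sigma_rg)=\phi_r(g)+\phi_r^*(g),\qquad
\phi_r(g):=j_g(i)^{-k}\big(A_rY(g)^{s_\phi}+B_rY(g)^{1-s_\phi}\big).
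\]

\begin{lemma}\label{lem:phi}
We have $\phi_r\in\cC$ and $\phi_r^*\in\cD$, uniformly in $r$. If $\phi$ is cuspidal, then every $D\phi$ is bounded.
\end{lemma}

\begin{proof}
The claim on $\phi_r$ is clear. Uniformity holds because there are finitely many classes of cusps. In Iwasawa coordinates, $D$ is a polynomial with bounded coefficients in $y\partial_x$, $y\partial_y$ and the angular derivative. Hence, for $Y(g)\geq1$, the function $D\phi_r^*(g)$ decays exponentially in $Y(g)$, and $D\phi_r(g)\ll Y(g)^\beta$ for every $\beta>\theta$. So $D\phi$ grows in each cusp at most like the $\beta$-th power of the height, and it is bounded if $\phi$ is cuspidal.

If $Y(g)\leq1$, the point $\sigma_rgi$ lies at distance $\log(1/Y(g))$ from the closed horocycle $\sigma_r(\R+i)$, so its height in any cusp is $O(1/Y(g))$. Thus $D\phi(\sigma_rg)\ll Y(g)^{-\beta}$. Since $D\phi_r(g)\ll1$ in this range, the same bound holds for $D\phi_r^*(g)$.
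\end{proof}

\subsection{A substitute for the Eichler integral}

Choose $t_0>0$ such that $W(t):=W_{k/2,\,s_\phi-1/2}(4\pi t)$ does not vanish for $t\geq t_0$. Fix a smooth function $w\geq0$ on $\R$, supported in $[t_0,2t_0]$, whose Mellin transform $\widetilde w(s)=\int_0^\infty w(t)t^{s-1}\df t$ satisfies $\widetilde w(0)=1$. By Fourier inversion there is a Schwartz function $\kappa$ with
\[
\int_\R\kappa(u)\e(tu)\df u=\frac{w(t)}{W(t)}\qquad(t\in\R),
\]
the right-hand side being $0$ outside $[t_0,2t_0]$. Define
\begin{equation}\label{eq:Phi}
\Phi(g):=\int_\R\phi(g\mn_u)\kappa(u)\df u,
\end{equation}
and define $\Phi_r,\Phi_r^*$ from $\phi_r,\phi_r^*$ in the same way.

\emph{Lemma~\ref{lem:phi} remains true with $\Phi$ in place of $\phi$.} Indeed, the points $gi$ and $g\mn_ui$ are at distance at most $\log(2+u^2)$, so $Y(g\mn_u)$ and $Y(g)$ agree up to a factor $2+u^2$. Also, applying $D$ to $g\mapsto F(g\mn_u)$ gives $((\Ad(\mn_{-u})D)F)(g\mn_u)$, and $\Ad(\mn_{-u})D$ is polynomial in $u$. The decay of $\kappa$ absorbs both polynomial losses.

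Clearly $\Phi(\gamma g)=\chi(\gamma)\Phi(g)$ and $\Phi(\sigma_rg)=\Phi_r(g)+\Phi_r^*(g)$. All these functions are multiplied by $(-1)^k$ under $g\mapsto-g$. Integrating \eqref{eq:fourier} term by term, we find $\Phi_\infty(x,y)=0$ and
\begin{equation}\label{eq:bump}
\Phi(x,y)=\Phi_\infty^*(x,y)=\sum_{n\geq1}a(n)\e(nx)w(ny).
\end{equation}
This vanishes for $y>2t_0$. It is $O(1/y)$, which shows that $a(n)\ll n$ for $n\geq1$. So for $\Re s$ large,
\begin{equation}\label{eq:mellin}
\int_0^\infty\Phi(x,y)y^s\frac{\df y}y=\widetilde w(s)L(\phi,x,\tfrac12+s).
\end{equation}

\begin{prop}\label{prop:L}
Let $r\neq\infty$ be a cusp, $q=\den(r)$ and $r'=\sigma_r^{-1}\infty$. Then $L(\phi,r,\cdot)$ extends meromorphically to $\CC$, is regular at $1/2$, and
\begin{equation}\label{eq:L}
L_\phi(r)=\int_0^\infty\Phi_r^*(\mn_{r'}\ma_v\omega)\frac{\df v}v,
\end{equation}
the integral being absolutely convergent. If $\phi$ is cuspidal, then for all $y>0$,
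\begin{equation}\label{eq:trunc}
L_\phi(r)=\int_y^\infty\Phi(r,v)\frac{\df v}v+O(q^2y).
\end{equation}
\end{prop}

\begin{proof}
We have $\sigma_r\mn_{r'}=\begin{psmallmatrix}qr&-1/q\\q&0\end{psmallmatrix}$, whence $\mn_r\ma_y=\sigma_r\mn_{r'}\ma_{1/(q^2y)}\omega$. Therefore $\Phi(r,y)=P(1/y)+E(y)$, where $P\in\cP$ and
\[
E(y):=\Phi_r^*(\mn_{r'}\ma_{1/(q^2y)}\omega)\ll_\beta(q^2y)^\beta\qquad(\beta>\theta).
\]
The left-hand side of \eqref{eq:mellin}, at $x=r$, equals
\[
\int_0^1E(y)y^s\frac{\df y}y+\int_1^\infty\Phi(r,y)y^s\frac{\df y}y+\int_0^1P(1/y)y^s\frac{\df y}y.
\]
The first two terms are entire. By direct integration, the third is a rational function of $s$, which for $\Re s<\delta$ equals $-\int_1^\infty P(1/y)y^{s-1}\df y$. This gives the continuation, and at $s=0$ it gives $L_\phi(r)=\int_0^\infty E(y)\df y/y$, which is \eqref{eq:L}. If $\phi$ is cuspidal, then $\Phi(r,y)=E(y)\ll q^2y$, and \eqref{eq:trunc} follows.
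\end{proof}

\section{Quantum modularity and behaviour at infinity}\label{sec:qm}

\subsection{Two geodesics with a common endpoint}

For $F\in\cD$, $x\in\R$ and real $\tau\neq0$, let
\[
J_F(x,\tau):=\int_0^\infty\Big(\mathbf 1_{y\leq|\tau|}\,F(\mn_x\ma_y\mb_{y/\tau})-F(\mn_x\ma_y)\Big)\frac{\df y}y.
\]
This compares the first half of the half-circle from $x$ to $x+\tau$ with the vertical line at $x$.

\begin{lemma}\label{lem:J}
Let $0<\alpha<1-\theta$. With constants depending on $F$ and $\alpha$,
\[
J_F(x,\tau)\ll\frac1{|\tau|},\qquad
\partial_\tau J_F(x,\tau)\ll\frac1{\tau^2},\qquad
J_F(x,\tau)-J_F(x',\tau)\ll\frac{|x-x'|^\alpha}{|\tau|}.
\]
\end{lemma}

\begin{proof}
Put $\eta=\sgn\tau$ and $K(x,y,p)=\mathbf 1_{p\leq1}F(\mn_x\ma_y\mb_{\eta p})-F(\mn_x\ma_y)$, so that
\[
J_F(x,\tau)=\int_0^\infty K(x,|\tau|p,p)\frac{\df p}p.
\]
For every $\beta>\theta$ we have
\begin{equation}\label{eq:K}
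|K|+|y\partial_xK|+|y\partial_yK|\ll_\beta p\,y^{-\beta}.
\end{equation}
For $p>1$ this follows from the definition of $\cD$. For $p\leq1$, write $K=\int_0^p\partial_uF(\mn_x\ma_y\mb_{\eta u})\df u$. The operators $\partial_u$, $y\partial_x$ and $y\partial_y$ act on $F$ as left-invariant vector fields with coefficients bounded for $0\leq u\leq1$, and $Y(\mn_x\ma_y\mb_{\eta u})=y/(1+u^2)\geq y/2$. This gives \eqref{eq:K} again.

Returning to the variable $y=|\tau|p$, we deduce that
\[
|J_F|+|\tau\partial_\tau J_F|\ll\frac1{|\tau|}\int_0^\infty\min(y^{-3/4},y^{-2})\df y\ll\frac1{|\tau|}.
\]
Taking $\beta=1-\alpha$ instead, we get
\[
J_F(x,\tau)-J_F(x',\tau)\ll\frac1{|\tau|}\int_0^\infty\min\Big(1,\frac{|x-x'|}y\Big)y^{\alpha-1}\df y\ll\frac{|x-x'|^\alpha}{|\tau|}.\qedhere
\]
\end{proof}

\subsection{An exact formula}

Put $F=\Phi_\infty^*$ and $F^\omega(g)=F(g\omega)$. Both lie in $\cD$, since $Y(g\omega)=Y(g)$. For $\eta=\pm1$ and $T>0$, let
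\[
P_\eta(T):=\eta^k\int_0^\infty\Phi_\infty(\ma_T\ma_p\mb_{-\eta p})\frac{\df p}p.
\]
We have $\Phi_\infty\in\cC$ and $Y(\ma_T\ma_p\mb_{-\eta p})=Tp/(1+p^2)$, so the integral converges absolutely. As a function of $T$, the integrand lies in the finite-dimensional space $\cP$. Hence $P_\eta\in\cP$.

\begin{prop}\label{prop:h}
Let $x\notin\{\infty,x_0\}$ be a cusp, $\tau=x-x_0$ and $\eta=\sgn\tau$. Then
\begin{equation}\label{eq:h}
h_\gamma(x)=L_\phi(\gamma\infty)+\chi(\gamma)\Big(P_\eta(|\tau|)+\eta^kJ_F(x,-\tau)+J_{F^\omega}(x_0,\tau)\Big).
\end{equation}
\end{prop}

\begin{proof}
Parametrize the half-circle from $x$ to $x_0$ by $g_y:=\mn_x\ma_y\mb_{-y/\tau}=\mn_x\mb_{-1/\tau}\ma_y$. Since $cx+d=c\tau$, multiplying out gives
\begin{equation}\label{eq:gy}
\gamma g_y=\eta\,\mn_{\gamma x}\ma_{y/(c\tau)^2},\qquad
g_{\tau^2/v}=\eta\,\mn_{x_0}\ma_v\mb_{v/\tau}\,\omega.
\end{equation}
By the first identity and \eqref{eq:mellin}, for $\Re s$ large,
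\begin{multline*}
\widetilde w(s)\Big(|c\tau|^{2s}L(\phi,\gamma x,\tfrac12+s)-\chi(\gamma)\eta^kL(\phi,x,\tfrac12+s)\Big)\\
=\chi(\gamma)\eta^k\int_0^\infty\big(\Phi(g_y)-\Phi(x,y)\big)y^s\frac{\df y}y.
\end{multline*}
The difference $\Phi(g_y)-\Phi(x,y)$ vanishes for large $y$. It equals $\Phi_\infty(g_y)+F(g_y)-F(x,y)$, which is $O(y^\delta)$ as $y\to0$, by \eqref{eq:K} with $\beta=3/4$. So the integral is holomorphic for $\Re s>-\delta$. Setting $s=0$, we obtain
\[
h_\gamma(x)=\chi(\gamma)\Big(P_\eta(|\tau|)+\eta^kJ_F(x,-\tau)+\eta^k\int_{|\tau|}^\infty F(g_y)\frac{\df y}y\Big).
\]
By the second identity in \eqref{eq:gy}, the last term in the bracket is
\[
\int_0^{|\tau|}F^\omega(\mn_{x_0}\ma_v\mb_{v/\tau})\frac{\df v}v
=J_{F^\omega}(x_0,\tau)+\int_0^\infty F(\mn_{x_0}\ma_v\omega)\frac{\df v}v.
\]
Finally, apply \eqref{eq:L} to $r=\gamma\infty$ with $\sigma_r=\gamma$, so that $r'=x_0$ and $\Phi_r^*=\chi(\gamma)F$. It shows that the last integral is $\chi(\gamma)^{-1}L_\phi(\gamma\infty)$.
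\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:reg} and~\ref{thm:growth}]
By Lemma~\ref{lem:J}, the right-hand side of \eqref{eq:h} is defined and continuous for all real $x\neq x_0$. This is the required extension. Theorem~\ref{thm:growth} follows from $P_\eta\in\cP$ and the first bound of the lemma.

If $x$ and $x'$ are on the same side of $x_0$, Theorem~\ref{thm:reg} follows from the other two bounds, because elements of $\cP$ have bounded derivative on $[\eps,\infty)$. Otherwise $|x-x'|=|x-x_0|+|x'-x_0|$, and Theorem~\ref{thm:growth} gives $h_\gamma(x)-h_\gamma(x')\ll_\eps|x-x'|$.
\end{proof}

\begin{rem}
For modular symbols, $h_\gamma$ is identically $L_\phi(\gamma\infty)$, in agreement with Theorem~\ref{thm:growth}. The constant is left unspecified in \cite[Theorem~1.4]{DN}; the one displayed in \cite[Theorem~4.1]{DN} appears to have the wrong sign.
\end{rem}

\begin{rem}
Placing the bump on the negative axis treats the sum over $n<0$ in the same way. The series $L_\phi^\pm$ of \cite[Section~5]{DN} are linear combinations of the two sums, so they are covered as well.
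\end{rem}

\section{Normal distribution in the cuspidal case}\label{sec:clt}

\subsection{Equidistribution against slowly varying weights}

Let $\mu$ be the invariant probability measure on $\Gamma\backslash G$. We use two classical facts.
\begin{itemize}
\item[(E)] \emph{Equidistribution of closed horocycles} \cite{Sa,EM}. If $F$ is bounded and continuous on $\Gamma\backslash G$, then $\int_0^1F(x,y)\df x\to\int F\df\mu$ as $y\to0$. By the portmanteau theorem, this extends to bounded Borel functions which are continuous almost everywhere.
\item[(M)] \emph{Ergodicity of the horocycle flow}, in Moore's form \cite{Moo}. In a unitary representation of $G$, a vector fixed by all $\mn_u$ is fixed by $G$.
\end{itemize}
Call a function on $G$ an \emph{observable} if it is a finite sum of bounded Borel functions, each continuous almost everywhere and transforming on the left by a unitary character of $\Gamma$ trivial on $\mn_1$. Products and real parts of observables are observables.

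\begin{lemma}\label{lem:equi}
For each observable $\Psi$ there is a number $\langle\Psi\rangle$ such that, for $C^1$ functions $f:\R/\Z\to\CC$ with $|f|\leq1$,
\[
\int_0^1\Psi(x,y)f(x)\df x=\langle\Psi\rangle\int_0^1f(x)\df x+o(1),
\]
uniformly as $y+y\|f'\|_\infty\to0$. If $\Psi$ is $\Gamma$-invariant, then $\langle\Psi\rangle=\int\Psi\df\mu$.
\end{lemma}

\begin{proof}
We may assume that $\Psi$ transforms by a single character $\psi$. Let $\Psi_R(g)=R^{-1}\int_0^R\Psi(g\mn_u)\df u$. By the mean ergodic theorem and (M), $\Psi_R$ converges in $L^2(\Gamma\backslash G,\psi)$ to a constant $\langle\Psi\rangle$ as $R\to\infty$. This constant is $\int\Psi\df\mu$ if $\psi=1$, and $0$ otherwise. Subtracting it, we may assume that it is $0$.

Substitute $x+yu$ for $x$ and average over $u\in[0,R]$. This gives
\[
\Big|\int_0^1\Psi(x,y)f(x)\df x\Big|\leq\int_0^1|\Psi_R(x,y)|\df x+Ry\|f'\|_\infty\sup|\Psi|.
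\]
The function $|\Psi_R|$ is bounded and $\Gamma$-invariant. It is continuous almost everywhere, by Fubini's theorem and dominated convergence. By (E), for fixed $R$ the right-hand side tends to $\int|\Psi_R|\df\mu\leq\|\Psi_R\|_2$. Now let $R\to\infty$.
\end{proof}

\subsection{The variance and the characteristic function}

From now on $\phi$ is cuspidal, so that $\Phi$ and $X\Phi$ are bounded. With $V(t)=\int_t^\infty w(v)\df v/v$, put
\[
S(x,y):=\Re\int_y^\infty\Phi(x,v)\frac{\df v}v=\Re\sum_{n\geq1}a(n)\e(nx)V(ny).
\]
Let $\Theta$ be the real part of the function \eqref{eq:Phi} built from $w(t)/(2\pi it)$ instead of $w(t)$, and let
\[
\Xi(g):=\Re\int_1^\infty X\Phi(g\ma_v)\frac{\df v}{v^2}.
\]
Both are observables, because $\phi$ and $X\Phi$ are bounded and continuous. From \eqref{eq:bump} and its analogue for $\Theta$, we get
\begin{equation}\label{eq:dS}
-y\partial_yS(x,y)=y\partial_x\Theta(x,y),\qquad y\partial_xS(x,y)=\Xi(x,y).
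\end{equation}
Put $\Psi=-\Theta\,\Xi$. For any $H\in C^2(\R)$, integration by parts in $x$ gives
\begin{equation}\label{eq:heat}
-y\frac{\df}{\df y}\int_0^1H(S)\df x=\int_0^1H'(S)\,y\partial_x\Theta\df x=\int_0^1H''(S)\,\Psi\df x,
\end{equation}
where $S$, $\Theta$ and $\Psi$ are evaluated at $(x,y)$.

\begin{prop}\label{prop:char}
The limit \eqref{eq:var} exists and equals $4\langle\Psi\rangle$. It is positive unless $a(n)=0$ for all $n\geq1$. Moreover,
\[
\lim_{Q\to\infty}\int_0^1\exp\Big(\frac{iS(x,Q^{-2})}{\sqrt{\log Q}}\Big)\df x=e^{-C_\phi/2}.
\]
\end{prop}

\begin{proof}
Take $H(u)=u^2$ in \eqref{eq:heat}. By Lemma~\ref{lem:equi} with $f=1$, the right-hand side tends to $2\langle\Psi\rangle$ as $y\to0$. Integrating, and using Parseval's identity, we get
\[
\sum_{n\geq1}|a(n)|^2V(ny)^2=2\int_0^1S(x,y)^2\df x=\big(4\langle\Psi\rangle+o(1)\big)\log(1/y).
\]
Since $\mathbf 1_{(0,t_0]}\leq V\leq\mathbf 1_{(0,2t_0]}$, this proves the first claim. If $a(n)\neq0$ for some $n\geq1$, then $\Phi\neq0$, and by (E),
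\[
\sum_{n\geq1}|a(n)|^2w(ny)^2=\int_0^1|\Phi(x,y)|^2\df x\longrightarrow\int|\Phi|^2\df\mu>0.
\]
Thus $\sum_{N<n\leq2N}|a(n)|^2\gg1$ for all large $N$, and $C_\phi>0$.

Next take $H(u)=e^{i\lambda u}$ with $\lambda=(\log Q)^{-1/2}$, and let $M(t)=\int_0^1e^{i\lambda S(x,e^{-t})}\df x$. By \eqref{eq:dS}, the weight $f=e^{i\lambda S(\cdot,y)}$ satisfies $y\|f'\|_\infty\ll\lambda$ for every $y$. So \eqref{eq:heat} and Lemma~\ref{lem:equi} give
\[
M'(t)=-\lambda^2\big(\tfrac14C_\phi M(t)+\rho_\lambda(t)\big),
\]
where $\rho_\lambda(t)$ is uniformly bounded and tends to $0$ as $(\lambda,t)\to(0,\infty)$. We solve this equation up to $T=2\log Q$. Since $\lambda^2T=2$ and $C_\phi\geq0$, we find
\[
M(T)=e^{-C_\phi/2}M(0)+O\Big(\frac1T\int_0^T|\rho_\lambda(t)|\df t\Big).
\]
As $Q\to\infty$, the error tends to $0$ and $M(0)\to1$.
\end{proof}

\subsection{From the interval to the cusps}

\begin{lemma}\label{lem:farey}
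There is $m>0$ such that, for $C^1$ functions $f_Q:\R/\Z\to\CC$ with $|f_Q|\leq1$ and $\|f_Q'\|_\infty=o(Q^2)$,
\[
\frac1{Q^2}\sum_{r\in\Omega_Q}f_Q(r)=m\int_0^1f_Q(x)\df x+o(1)\qquad(Q\to\infty).
\]
In particular $|\Omega_Q|\sim mQ^2$.
\end{lemma}

\begin{proof}
Consider the set of row vectors $\Lambda=(0,1)\sigma_{\mathfrak b}^{-1}\Gamma$. For $\SL(2,\Z)$ these are the primitive integer vectors. In general, $\gamma\sigma_{\mathfrak b}$ is a scaling matrix for $\gamma\mathfrak b$, so $\Lambda$ consists of the vectors $\pm\den(r)(1,-r)$ with $r\in\Gamma\mathfrak b\smallsetminus\{\infty\}$, together with $\pm(0,1)$ if $\infty\in\Gamma\mathfrak b$.

The determinant of two vectors of $\Lambda$ is the lower left entry of an element of $\sigma_{\mathfrak b}^{-1}\Gamma\sigma_{\mathfrak b}$, and it vanishes only if the vectors agree up to sign. Shimizu's lemma \cite{Sh} states that in a discrete subgroup of $G$ containing $\mn_1$, every non-zero lower left entry has absolute value at least $1$. It follows that $\Lambda$ has no accumulation point in $\R^2$. It also follows that each set $\Lambda g$ has at most one point in the triangle
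\[
\cT=\{(u,v):\ 0<u\leq1,\ |v|<u/2\},
\]
where all determinants are less than $1$ in absolute value.

Thus $I(g):=|\Lambda g\cap\cT|$ is a $\Gamma$-invariant function with values in $\{0,1\}$. It is locally constant outside the null set of those $g$ for which $\Lambda g$ meets $\partial\cT$. So $I$ is an observable. It equals $1$ on a non-empty open set, so $m:=\int I\df\mu>0$.

Take $y=Q^{-2}$. Since $(1,-r)\mn_x\ma_y=(y^{1/2},(x-r)y^{-1/2})$, the function $I(\cdot,y)$ is the sum of the indicator functions of the intervals $|x-r|<y/2$, for $r\in\Omega_Q+\Z$. These intervals are therefore disjoint, and
\[
\int_0^1I(x,y)f_Q(x)\df x=y\sum_{r\in\Omega_Q}f_Q(r)+O(y\|f_Q'\|_\infty).
\]
Lemma~\ref{lem:equi} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By \eqref{eq:trunc}, we have $\Re L_\phi(r)=S(r,Q^{-2})+O(1)$ for $r\in\Omega_Q$. By \eqref{eq:dS}, the function $f_Q=\exp(iS(\cdot,Q^{-2})/\sqrt{\log Q})$ satisfies $\|f_Q'\|_\infty\ll Q^2/\sqrt{\log Q}$. So Lemma~\ref{lem:farey} and Proposition~\ref{prop:char} give the case $\xi=1$ of
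\[
\lim_{Q\to\infty}\frac1{|\Omega_Q|}\sum_{r\in\Omega_Q}\exp\Big(\frac{i\Re(\xi L_\phi(r))}{\sqrt{\log Q}}\Big)=e^{-C_\phi|\xi|^2/2}\qquad(\xi\in\CC).
\]
The general case follows on replacing $\phi$ by $\xi\phi$. By L\'evy's continuity theorem, $L_\phi(r)/\sqrt{\log Q}$ converges in distribution to the stated law. Finally, since $|\Omega_Q|\sim mQ^2$, all but $o(|\Omega_Q|)$ of the points satisfy $Q/\log Q<\den(r)\leq Q$. We may therefore replace $\log Q$ by $\log\den(r)$.
\end{proof}

\begin{rem}
Given cusp forms $\phi_1,\dots,\phi_\ell$ for $\Gamma$, we may choose the same $w$ for all of them and apply this section to $\sum_j\xi_j\Phi_j$. This shows that the $L_{\phi_j}$ are jointly normal in the limit, the variance being \eqref{eq:var} with $a(n)=\sum_j\xi_ja_j(n)$. For Hecke eigenforms of level $1$ with distinct systems of eigenvalues, the cross terms vanish by Rankin--Selberg theory. This recovers the independence in \cite[Corollary~7.7]{DN}.
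\end{rem}

\begin{thebibliography}{BDL2}

\bibitem[AC]{AC} J.~S. Athreya and Y. Cheung, \emph{A Poincar\'e section for the horocycle flow on the space of lattices}, Int. Math. Res. Not. (2014), 2643--2690.

\bibitem[BV]{BV} V. Baladi and B. Vall\'ee, \emph{Euclidean algorithms are Gaussian}, J. Number Theory \textbf{110} (2005), 331--386.

\bibitem[Be]{Be} S. Bettin, \emph{On the reciprocity law for the twisted second moment of Dirichlet $L$-functions}, Trans. Amer. Math. Soc. \textbf{368} (2016), 6887--6914.

\bibitem[BD]{BD} S. Bettin and S. Drappeau, \emph{Limit laws for rational continued fractions and value distribution of quantum modular forms}, Proc. Lond. Math. Soc. (3) \textbf{125} (2022), 1377--1425.

\bibitem[BDL1]{BDL1} S. Bettin, S. Drappeau and J. Lee, \emph{Central values of additive twists of automorphic $L$-series}, arXiv:2610.42008.

\bibitem[BDL2]{BDL2} S. Bettin, S. Drappeau and J. Lee, \emph{Limit theorems for cuspidal orbits on Fuchsian groups}, arXiv:2610.41973.

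\bibitem[BH]{BH} V. Blomer and G. Harcos, \emph{The spectral decomposition of shifted convolution sums}, Duke Math. J. \textbf{144} (2008), 321--339.

\bibitem[DN]{DN} S. Drappeau and A.~C. Nordentoft, \emph{Central values of additive twists of Maa{\ss} form $L$-series}, arXiv preprint, first version August 2022.

\bibitem[DFI]{DFI} W. Duke, J.~B. Friedlander and H. Iwaniec, \emph{The subconvexity problem for Artin $L$-functions}, Invent. Math. \textbf{149} (2002), 489--577.

\bibitem[Ea]{Ea} G.~K. Eagleson, \emph{Some simple conditions for limit theorems to be mixing}, Theory Probab. Appl. \textbf{21} (1976), 637--642.

\bibitem[EM]{EM} A. Eskin and C. McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. \textbf{71} (1993), 181--209.

\bibitem[Iw]{Iw} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[KL]{KL} T. Kim and J. Lee, \emph{Fixed denominator central limit theorems}, arXiv:2612.32020.

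\bibitem[LJ]{LJ} Y. Le Jan, \emph{The central limit theorem for the geodesic flow on noncompact manifolds of constant negative curvature}, Duke Math. J. \textbf{74} (1994), 159--175.

\bibitem[LS]{LS} J. Lee and H.-S. Sun, \emph{Dynamics of continued fractions and distribution of modular symbols}, arXiv:1902.06277.

\bibitem[Ma]{Ma} J. Marklof, \emph{Fine-scale statistics for the multidimensional Farey sequence}, in: Limit theorems in probability, statistics and number theory, Springer, 2013, 49--57.

\bibitem[MR]{MR} B. Mazur and K. Rubin, \emph{Arithmetic conjectures suggested by the statistical behavior of modular symbols}, Exp. Math. \textbf{32} (2023), 657--672.

\bibitem[Moo]{Moo} C.~C. Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. \textbf{88} (1966), 154--178.

\bibitem[Mot]{Mot} Y. Motohashi, \emph{Elements of automorphic representations}, arXiv:1112.4226.

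\bibitem[N1]{N1} A.~C. Nordentoft, \emph{Central values of additive twists of cuspidal $L$-functions}, J. Reine Angew. Math. \textbf{776} (2021), 255--293.

\bibitem[N2]{N2} A.~C. Nordentoft, \emph{A note on additive twists, reciprocity laws and quantum modular forms}, arXiv:1909.09665.

\bibitem[PR]{PR} Y.~N. Petridis and M.~S. Risager, \emph{Arithmetic statistics of modular symbols}, Invent. Math. \textbf{212} (2018), 997--1053.

\bibitem[Sa]{Sa} P. Sarnak, \emph{Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series}, Comm. Pure Appl. Math. \textbf{34} (1981), 719--739.

\bibitem[Sh]{Sh} H. Shimizu, \emph{On discontinuous groups operating on the product of the upper half planes}, Ann. of Math. (2) \textbf{77} (1963), 33--71.

\bibitem[Ti]{Ti} A.~N. Tikhomirov, \emph{On the convergence rate in the central limit theorem for weakly dependent random variables}, Theory Probab. Appl. \textbf{25} (1980), 790--809.

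\bibitem[Ve]{Ve} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. (2) \textbf{172} (2010), 989--1094.

\end{thebibliography}

\end{document}
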